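\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of Fermat's principle and Snell's law]
{A short proof of Fermat's principle and Snell's law for cone structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javaloyes, Markvorsen, Pend\'as-Recondo and S\'anchez characterized the
critical points of the arrival time among lightlike curves that cross an
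interface between two cone structures. Their theorem is given a short proof
in its full generality, which includes broken curves, tangential crossings,
and sources, interfaces and receivers of any causal character. At a critical
curve, a finite-dimensional endpoint map cannot be a submersion, and a covector
annihilating its image yields at once the geodesic equation, the orthogonality
to the source and Snell's law. The same argument covers reflection and
receivers of higher dimension. It also shows that the non-orthogonality
hypothesis at the receiver is not needed for the necessary conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the derivation of Snell's law from Fermat's principle in a
medium that may be anisotropic, time-dependent and discontinuous. Such a medium
is described by two cone structures meeting along a hypersurface of the
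spacetime, and its rays were determined by Javaloyes, Markvorsen,
Pend\'as-Recondo and S\'anchez in \cite[Theorem~4.3]{JMPS}. Our purpose is to
give a simpler proof of that theorem.

\subsection{Fermat's principle and its proofs}
In a Lorentzian manifold, the lightlike curves from an event to an observer that
make the arrival time critical are the lightlike pregeodesics. This was proposed
by Kovner \cite{K90} and proved by Perlick \cite{P90}. The result was later
extended in two directions:
\begin{itemize}
\item The endpoint conditions were relaxed, to submanifolds in \cite{PP98} and
to arrival curves of arbitrary causal character in \cite[\S~7]{CJS}.
\item The lightcones were allowed to be anisotropic in \cite{P06}.
\end{itemize}
Perlick's proof has two stages. First, every solution of the linearized
lightlike constraint is shown to come from a variation by lightlike curves,
which is built chart by chart. Then these solutions are parametrized by
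unconstrained vector fields, so that the first variation becomes an integral.
The survey \cite{CJ26} discusses this method, as well as an approach through
Banach manifolds of curves.

The proof in \cite{JMPS}, the only one we know for the theorem with an
interface, follows Perlick's scheme. Its first stage
\cite[Proposition~4.1]{JMPS} assumes a transverse crossing, so tangential
crossings need a further argument. Its second stage uses integrating factors on
both sides of the interface and integration by parts, after which the breaks
and Snell's law are analyzed separately.

\subsection{Snell's law and control theory}
For static anisotropic media, Snell's law was obtained by Finslerian methods in
\cite{MP23}. Refraction is also a familiar topic in optimal control, where it
appears as a jump condition for the adjoint covector of the maximum principle
\cite{PBGM}; see \cite{Su08} and \cite[\S~2.2]{BBT}. In a smooth Lorentzian
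spacetime, Frolov \cite{F13} used that principle to derive the null geodesic
equation from Fermat's principle. These arguments start from minimizers, and
the jump condition in \cite[\S~2.2]{BBT} assumes a transverse crossing. Here
the curve is only critical and may be tangent to the interface. We therefore
use no form of the maximum principle. We do borrow the classical idea behind
it, namely to transport a Lagrange multiplier of the endpoint map by the
adjoint equation (see e.g.\ \cite{AS04}).

\subsection{Our approach and main results}
The substantial half of the theorem says that a critical curve $\gamma$ is
orthogonal to the source, is a cone geodesic in each medium and obeys Snell's
law. Our proof rests on the following observation:
\begin{quote}
If the two ends of $\gamma$ could be moved freely, one could keep the first on
the source and slide the second along the receiver. So, if $\gamma$ is
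critical, the first-order displacements of its ends satisfy a nontrivial linear
relation.
\end{quote}
Written along $\gamma$, this relation is the single identity \eqref{eq:main},
from which all the conclusions are read off. The nearby curves are the solutions
of one ordinary differential equation, started on the interface. Near the
crossing, this equation leaves the transverse coordinate of $\gamma$ unchanged,
so tangential and transverse crossings are treated alike. There is no need to
characterize the admissible variational fields, to glue variations, or to use
the Chern connection.

The result is Theorem~\ref{thm:main}. It contains \cite[Theorem~4.3]{JMPS} and
has one hypothesis fewer in part (II). Two ingredients are due to \cite{JMPS}:
the conservation argument for the easy part (I), and the use of an auxiliary
vector field that is non-orthogonal to $\gamma$ and parallel to the interface
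near the crossing. No result of that paper is assumed. Besides calculus and
ordinary differential equations, we use only the correspondence between cone
structures and Lorentz-Finsler metrics (Theorem~\ref{thm:JS}), on which
\cite{JMPS} relies as well.

\subsection{Outline of the paper}
\begin{itemize}
\item \S~\ref{sec:prelim} recalls cone structures and writes the geodesic
equation in an arbitrary parameter.
\item \S~\ref{sec:setting} states the variational problem.
\item \S~\ref{sec:fermat} proves the theorem (\S~\ref{sec:snell}) and its
version for reflection (\S~\ref{sec:reflection}).
\item Appendix~\ref{app} treats receivers of higher dimension.
\end{itemize}

\section{Preliminaries on cone structures}\label{sec:prelim}

The material in this section is standard, and our reference is \cite{JS20}. We
work on a smooth manifold $Q$ of dimension $n+1\geq3$. Submanifolds are smooth
and embedded.

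\subsection{Cones, causality and orthogonality}

\begin{defi}
A \emph{cone structure} is a hypersurface $\C\subset TQ\setminus\mathbf 0$,
transverse to the fibers, such that each $\C_x=\C\cap T_xQ$ has the following
properties:
\begin{itemize}
\item It is invariant under positive rescalings and contains no pair $v,-v$.
\item It is the boundary in $T_xQ\setminus\{0\}$ of an open convex set
$A_x\not\ni0$.
\item Its second fundamental form is semi-definite, with radical $\R v$ at $v$.
\end{itemize}
Vectors in $A_x$ are \emph{timelike}, vectors in $\C_x$ are \emph{lightlike},
and both are \emph{causal}. A subspace of $T_xQ$ is \emph{timelike} if it
contains a timelike vector, \emph{lightlike} if it contains a lightlike vector
but no timelike one, and \emph{spacelike} otherwise. For $v\in\C_x$ we put
$v^\perp=T_v\C_x$, a hyperplane of $T_xQ$ containing $v$, and call $v$
\emph{orthogonal} to the vectors of $v^\perp$.

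A \emph{cone geodesic} is a locally horismotic curve: in a small neighborhood
of any of its points, earlier points of the curve are joined to later ones by
causal curves but not by timelike ones.
\end{defi}

\begin{rem}\label{rem:support}
\emph{The only causal vectors in $v^\perp$ are the positive multiples of $v$.}
Indeed, $v^\perp$ supports the open convex set $A_x$, so it does not meet it.
If $v'\in\C_x\cap v^\perp$, the segment from $v$ to $v'$ therefore lies in
$\C_x$. Hence $v'-v$ is null for the second fundamental form at $v$, and so
lies in its radical $\R v$.
\end{rem}

\subsection{Lorentz-Finsler metrics and geodesics}
We write $L_x$ and $L_y$ for the rows of partial derivatives of a function $L$
on $TQ$ with respect to the base and fiber coordinates. Along a curve $\gamma$
they are evaluated at $\dot\gamma(t)$.

\begin{thm}[{\cite[Proposition~3.4, Remark~3.6, Corollary~5.8 and
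Theorem~6.6]{JS20}}]\label{thm:JS}
Every cone structure $\C$ is the lightcone of a Lorentz-Finsler metric. In
particular, $\C=L^{-1}(0)$ for a smooth, positively $2$-homogeneous function
$L$ on a conic neighborhood of $\C$, with non-degenerate fiber Hessian and with
$\ker L_y(v)=v^\perp$ for $v\in\C$. The cone geodesics are the increasing
reparametrizations of the lightlike geodesics of $L$, that is, of the lightlike
solutions of $\frac{d}{dt}L_y=L_x$.
\end{thm}

\begin{defi}
A \emph{momentum} of a piecewise smooth lightlike curve is a continuous covector
field $\xi$ along it such that
\begin{equation}\label{eq:momentum}
\xi=\lambda L_y,\qquad \dot\xi=\lambda L_x,
\end{equation}
for a piecewise smooth function $\lambda$ that never vanishes.
\end{defi}

This is the Euler-Lagrange equation of $\lambda(t)L$, so it does not depend on
the coordinates. Note that $\ker\xi(t)=\dot\gamma(t)^\perp$.

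\begin{lemma}\label{lem:momentum}
A piecewise smooth lightlike curve $\gamma$ is a cone geodesic if and only if it
has a momentum.
\end{lemma}
\begin{proof}
For $\lambda>0$, the parameter $s$ with $ds=dt/\lambda$ gives $\gamma$ the
velocity $\lambda\dot\gamma$. By homogeneity, \eqref{eq:momentum} is then the
geodesic equation in the parameter $s$. Thus a cone geodesic has a momentum.

Conversely, let $\xi$ be a momentum. At a break $t$, its continuity gives
$\dot\gamma(t^+)^\perp=\dot\gamma(t^-)^\perp$. By Remark~\ref{rem:support},
$\dot\gamma(t^+)=c\,\dot\gamma(t^-)$ with $c>0$, and then
$c\lambda(t^+)=\lambda(t^-)$. So $\lambda\dot\gamma$ is continuous and
$\lambda$ has constant sign, which we may take to be positive. In the parameter
$s$, the curve is a $C^1$ piecewise geodesic, hence a geodesic.
\end{proof}

\section{General setting}\label{sec:setting}

The setting is that of \cite[\S~3]{JMPS}. A hypersurface $\eta$, the
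\emph{interface}, separates $Q$ into open sets $Q_1,Q_2$ and is the boundary of
both. Each $\overline Q_\mu$ carries a cone structure $\C^\mu$. This means that
$\C^\mu$ extends smoothly to a neighborhood of $\overline Q_\mu$, where we
choose $L_\mu$ as in Theorem~\ref{thm:JS}. The \emph{source} is a submanifold
$P\subset Q_1$ of codimension $r\geq1$, and the \emph{receiver} is an embedded
curve $\alpha$ in $Q_2$, defined on an open interval. Nothing is assumed about
the causal characters of $\eta$, $P$ and $\alpha$.

\begin{defi}\label{def:N}
Fix $a<\tau<b$. The set $\N_{P,\alpha}$ consists of the piecewise smooth curves
$\gamma\colon[a,b]\to Q$ with the following properties:
\begin{itemize}
\item $\gamma(a)\in P$, $\gamma(\tau)\in\eta$ and
$\gamma(b)\in\operatorname{Im}\alpha$.
\item $\gamma([a,\tau))\subset Q_1$ and $\gamma((\tau,b])\subset Q_2$.
\item The \emph{legs} $\gamma|_{[a,\tau]}$ and $\gamma|_{[\tau,b]}$ are
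lightlike for $\C^1$ and $\C^2$, respectively.
\end{itemize}
The \emph{arrival time} is $\T[\gamma]=\alpha^{-1}(\gamma(b))$.
\end{defi}

\begin{notation}
Given $\gamma$, we put $p=\gamma(\tau)$. The symbols $\C$, $L$ and $\perp$
refer to the first medium on the first leg and to the second medium on the
second leg. The breaks of $\gamma$, among which we count $\tau$, divide $[a,b]$
into closed intervals called \emph{pieces}. At the ends of a piece, one-sided
values are understood.
\end{notation}

\begin{defi}
Let $\gamma\in\N_{P,\alpha}$.
\begin{itemize}
\item[(i)] An \emph{admissible variation} is a family
$\gamma_\omega\in\N_{P,\alpha}$, $|\omega|<\varepsilon$, with
$\gamma_0=\gamma$, which is continuous in $(\omega,t)$ and smooth over each
piece.\footnote{Allowing finitely many additional breaks changes nothing below.}
\item[(ii)] $\gamma$ is \emph{critical} if
$\frac{d}{d\omega}\T[\gamma_\omega]|_{\omega=0}=0$ for all admissible
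variations.
\item[(iii)] $\gamma$ is \emph{cone-transverse} to $\eta$ if
$\dot\gamma(\tau^-)^\perp\neq T_p\eta$ and
$\dot\gamma(\tau^+)^\perp\neq T_p\eta$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:ct}
Cone-transversality says that neither $L_y(\tau^-)$ nor $L_y(\tau^+)$ vanishes
identically on $T_p\eta$. It allows $\gamma$ to be tangent to $\eta$, even to
infinite order.
\end{rem}

\section{Fermat's principle}\label{sec:fermat}

\subsection{Snell's law of refraction}\label{sec:snell}
We first describe lightlike curves near $\gamma\in\N_{P,\alpha}$ as solutions
of a differential equation. A \emph{control} is a smooth vector field $w$ along
$\gamma$, with $w(t)\in\dot\gamma(t)^\perp$, that vanishes near the ends of
every piece.

\begin{prop}\label{prop:X}
Let $\gamma\in\N_{P,\alpha}$ be cone-transverse to $\eta$. There is a map
$X(t,x,w)\in\C_x$, defined for $t\in[a,b]$, $x$ near $\gamma(t)$ and small
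$w\in\dot\gamma(t)^\perp$, and smooth over each piece, such that:
\begin{itemize}
\item[(i)] $X(t,\gamma(t),0)=\dot\gamma(t)$, and $\partial_wX(t,\gamma(t),0)$
is the inclusion of $\dot\gamma(t)^\perp$ in $T_{\gamma(t)}Q$.
\item[(ii)] Let $\W$ be a finite-dimensional space of controls. For
$(q,w)\in\eta\times\W$ near $(p,0)$, the solution $\gamma_{q,w}$ of
\begin{equation}\label{eq:ode}
\dot x=X(t,x,w(t)),\qquad x(\tau)=q,
\end{equation}
exists on $[a,b]$, and $\gamma_{q,w}(t)$ lies in the same one of the sets
$Q_1,\eta,Q_2$ as $\gamma(t)$.
\end{itemize}
\end{prop}
\begin{proof}
Take a chart around $p$ in which $\eta=\{x^n=0\}$, and a Riemannian metric on
$Q$ that is Euclidean in this chart near $p$. For $x$ near $\gamma(t)$, let
$I_{t,x}\colon T_{\gamma(t)}Q\to T_xQ$ be the parallel transport along the
short geodesic of this metric. Near $p$ it preserves the components of vectors.

On each piece, choose a smooth vector field $U$ along $\gamma$ with $L_y(U)=1$,
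and with $dx^n(U)=0$ for $t$ near $\tau$. These conditions can be met locally,
by Remark~\ref{rem:ct}, and they are preserved by partitions of unity. Consider
the following equation for $f\in\R$:
\[
L\bigl(I_{t,x}(\dot\gamma(t)+w+fU(t))\bigr)=0 .
\]
It holds at $(x,w,f)=(\gamma(t),0,0)$. There, the derivative of the left side
in $f$ is $1$, and its derivative in $w\in\ker L_y$ is $0$. Over each piece, the
implicit function theorem gives a smooth solution $f(t,x,w)$ with $f=0$ and
$\partial_wf=0$ at $(t,\gamma(t),0)$. So
\[
X(t,x,w)=I_{t,x}\bigl(\dot\gamma(t)+w+f(t,x,w)U(t)\bigr)
\]
is lightlike and satisfies (i).

Since $\gamma_{p,0}=\gamma$, the solution $\gamma_{q,w}$ exists on $[a,b]$ for
$(q,w)$ near $(p,0)$, and it is smooth in $(q,w,t)$ over each piece. Choose
$\delta>0$ so that, for $|t-\tau|\leq\delta$, all the controls in $\W$ vanish,
$dx^n(U)=0$, and $\gamma(t)$ stays in a small Euclidean ball around $p$. For
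these $t$ we have $dx^n(X)=dx^n(\dot\gamma)$ along $\gamma_{q,w}$. As
$x^n(q)=x^n(p)=0$, it follows that
\[
x^n(\gamma_{q,w}(t))=x^n(\gamma(t)),\qquad |t-\tau|\leq\delta .
\]
This proves (ii) for $|t-\tau|\leq\delta$. For $|t-\tau|\geq\delta$, the points
$\gamma(t)$ form a compact set disjoint from $\eta$, and (ii) follows by
continuity.
\end{proof}

Write $X_x$ for $\partial_xX(t,\gamma(t),0)$. By (i), the derivative of
$\gamma_{q,w}$ at $(p,0)$ in the direction $(z,w)\in T_p\eta\times\W$ is the
continuous vector field $Z=Z_{z,w}$ along $\gamma$ given by the linearization of
\eqref{eq:ode}:
\begin{equation}\label{eq:lin}
\dot Z=X_xZ+w,\qquad Z(\tau)=z .
\end{equation}
It is linear in $(z,w)$ and does not depend on $\W$.

\begin{lemma}\label{lem:mult}
If $\gamma$ is cone-transverse and critical, there are covectors $\xi_a$ at
$\gamma(a)$ and $\xi_b$ at $\gamma(b)$, not both zero, such that $\xi_a$
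vanishes on $T_{\gamma(a)}P$ and
\[
\xi_b(Z_{z,w}(b))=\xi_a(Z_{z,w}(a))
\quad\text{for all $z\in T_p\eta$ and all controls $w$.}
\]
\end{lemma}
\begin{proof}
We must show that the vectors $(Z_{z,w}(a)-v,\,Z_{z,w}(b))$, with
$v\in T_{\gamma(a)}P$, form a proper subspace of
$T_{\gamma(a)}Q\times T_{\gamma(b)}Q$. Suppose that they fill it. Then they
already do so with $w$ in some finite-dimensional space $\W$. Using a chart
around $\gamma(a)$ to subtract points, the map
\[
\Psi(q,w,m)=\bigl(\gamma_{q,w}(a)-m,\ \gamma_{q,w}(b)\bigr),
\qquad (q,w,m)\in\eta\times\W\times P,
\]
is then a submersion at $(p,0,\gamma(a))$. So there is a smooth curve
$(q_\omega,w_\omega,m_\omega)$ through this point whose image under $\Psi$ is
$(0,\alpha(\T[\gamma]+\omega))$. By Proposition~\ref{prop:X}, the curves
$\gamma_{q_\omega,w_\omega}$ form an admissible variation. Their arrival time
is $\T[\gamma]+\omega$, so $\gamma$ is not critical.
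\end{proof}

\begin{thm}[Fermat's principle across an interface]\label{thm:main}
For $\gamma\in\N_{P,\alpha}$, consider the following conditions:
\begin{itemize}
\item[(a)] $T_{\gamma(a)}P\subset\dot\gamma(a)^\perp$.
\item[(b)] The legs of $\gamma$ are cone geodesics of $\C^1$ and $\C^2$,
respectively.
\item[(c)] Snell's law holds:
$\dot\gamma(\tau^-)^\perp\cap T_p\eta\subset
\dot\gamma(\tau^+)^\perp\cap T_p\eta$.
\end{itemize}
Then:
\begin{itemize}
\item[(I)] If \textup{(a)--(c)} hold and
$\dot\alpha(\T[\gamma])\notin\dot\gamma(b)^\perp$, then $\gamma$ is critical.
\item[(II)] If $\gamma$ is critical and cone-transverse to $\eta$, then
\textup{(a)--(c)} hold, with equality in \textup{(c)}.
\end{itemize}
Moreover, under \textup{(a)}, the subspace $T_{\gamma(a)}P$ is not timelike; if
it is lightlike, it contains $\dot\gamma(a)$; and if it is spacelike, then
$r>1$.
\end{thm}
\begin{proof}
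To prove (I), take a momentum $\xi$ on each leg (Lemma~\ref{lem:momentum}) and
an admissible variation with $Z=\partial_\omega\gamma_\omega|_{\omega=0}$.
Differentiating $L(\dot\gamma_\omega)=0$ gives $L_xZ+L_y\dot Z=0$. By
\eqref{eq:momentum}, $\xi(Z)$ is therefore constant on each leg. On the first
leg it is zero by (a), so $Z(\tau)\in\dot\gamma(\tau^-)^\perp\cap T_p\eta$. By
(c), it is zero on the second leg too. Hence
\[
Z(b)=\Bigl(\tfrac{d}{d\omega}\T[\gamma_\omega]\big|_{\omega=0}\Bigr)\,
\dot\alpha(\T[\gamma])
\]
lies in $\dot\gamma(b)^\perp$, and the coefficient must vanish.

To prove (II), take $\xi_a,\xi_b$ from Lemma~\ref{lem:mult}. Let $\xi$ be the
covector field along $\gamma$, continuous on each leg, that solves the adjoint
equation\footnote{This equation is independent of the coordinates: it says that
$\xi(Y)$ is constant whenever $\dot Y=X_xY$.}
\begin{equation}\label{eq:adj}
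\dot\xi=-\xi X_x
\end{equation}
with $\xi(a)=\xi_a$ on the first leg and $\xi(b)=\xi_b$ on the second. For
$Z=Z_{z,w}$, equations \eqref{eq:lin} and \eqref{eq:adj} give
$\frac{d}{dt}\xi(Z)=\xi(w)$. Integrating over both legs, we obtain
\begin{equation}\label{eq:main}
0=\xi_b(Z(b))-\xi_a(Z(a))
=\int_a^b\xi(w)\,dt+\xi(\tau^+)(z)-\xi(\tau^-)(z).
\end{equation}
As $w$ and $z$ are arbitrary, $\xi(t)$ vanishes on $\dot\gamma(t)^\perp$, and
$\xi(\tau^\pm)$ agree on $T_p\eta$. That is, for a piecewise smooth function
$\lambda$,
\begin{equation}\label{eq:jump}
\xi=\lambda L_y,\qquad
\xi(\tau^-)|_{T_p\eta}=\xi(\tau^+)|_{T_p\eta}.
\end{equation}

Since \eqref{eq:adj} is linear, on each leg $\xi$ vanishes either everywhere or
nowhere. By \eqref{eq:jump} and Remark~\ref{rem:ct}, it vanishes on one leg if
and only if it vanishes on the other. As $(\xi_a,\xi_b)\neq(0,0)$, the function
$\lambda$ never vanishes, and $\ker\xi=\dot\gamma^\perp$. Now (a) follows from
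$\xi_a(T_{\gamma(a)}P)=0$, and (c) with equality follows by taking kernels in
\eqref{eq:jump}. Finally, differentiating $L(X(t,x,0))=0$ in $x$ gives
$L_x+L_yX_x=0$, so
\[
\dot\xi=-\lambda L_yX_x=\lambda L_x .
\]
Thus $\xi$ is a momentum on each leg, and (b) follows from
Lemma~\ref{lem:momentum}.

For the last statement, (a) and Remark~\ref{rem:support} show that any causal
vector in $T_{\gamma(a)}P$ is a positive multiple of $\dot\gamma(a)$. This gives
the first two claims. If $r=1$, then $T_{\gamma(a)}P=\dot\gamma(a)^\perp$
contains $\dot\gamma(a)$, so it is not spacelike.
\end{proof}

\begin{rem}
In \cite[Theorem~4.3]{JMPS}, the hypothesis
$\dot\alpha(\T[\gamma])\notin\dot\gamma(b)^\perp$ is made in both parts. The
examples in \cite[Remark~4.5]{JMPS} show that (I) needs it, while the proof
above shows that (II) does not.
\end{rem}

\subsection{The law of reflection}\label{sec:reflection}
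Now let $\alpha$ lie in $Q_1$. Define $\N^*_{P,\alpha}$ by replacing $Q_2$ and
$\C^2$ with $Q_1$ and $\C^1$ in Definition~\ref{def:N}, so that the curves touch
$\eta$ at $\tau$ and return. We recover \cite[Corollary~4.8]{JMPS}.

\begin{cor}[Fermat's principle at a mirror]
Theorem~\ref{thm:main} holds for the arrival time on $\N^*_{P,\alpha}$, with
$\C^2$ replaced by $\C^1$.
\end{cor}
\begin{proof}
The proofs in \S~\ref{sec:snell} apply without change. They never use that the
legs lie on opposite sides of $\eta$, because Proposition~\ref{prop:X}(ii)
keeps each leg on the side where it was.
\end{proof}

\appendix
\section{Submanifolds as receivers}\label{app}

Replace $\operatorname{Im}\alpha$ in Definition~\ref{def:N} by a submanifold
$B\subset Q_2$ with a submersion $t_B\colon B\to\R$, and put
$\T[\gamma]=t_B(\gamma(b))$. The following statement contains
\cite[Theorem~A.4]{JMPS}.

\begin{thm}
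Let $K=\ker(dt_B)_{\gamma(b)}$. Theorem~\ref{thm:main} holds in this setting if
the condition $K\subset\dot\gamma(b)^\perp$ is added to \textup{(a)}, and the
hypothesis on $\dot\alpha$ in \textup{(I)} is replaced by
$T_{\gamma(b)}B\not\subset\dot\gamma(b)^\perp$.
\end{thm}
\begin{proof}
In (I), the same argument gives $Z(b)\in\dot\gamma(b)^\perp\cap T_{\gamma(b)}B$.
This is a proper subspace of $T_{\gamma(b)}B$ containing the hyperplane $K$, so
it equals $K$. Hence $dt_B(Z(b))=0$.

For (II), take coordinates centered at $\gamma(b)$ in which $B$ is a linear
subspace and $t_B-\T[\gamma]$ is linear, and choose $e\in T_{\gamma(b)}B$ with
$dt_B(e)=1$. In the proof of Lemma~\ref{lem:mult}, use the map
\[
\Psi(q,w,m,k)=\bigl(\gamma_{q,w}(a)-m,\ \gamma_{q,w}(b)-k\bigr),\qquad k\in K.
\]
If it were a submersion at $(p,0,\gamma(a),0)$ for some $\W$, lifting
$\omega\mapsto(0,\omega e)$ would give an admissible variation with arrival time
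$\T[\gamma]+\omega$. So the lemma holds with the additional conclusion
$\xi_b(K)=0$. The rest of the proof is unchanged, and it gives
$K\subset\ker\xi_b=\dot\gamma(b)^\perp$.
\end{proof}

\end{document}
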